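\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title{On the Ein--Lazarsfeld conjecture\\ for varieties with a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a connected linear algebraic group act on a complex projective variety $X$ of dimension $n$, and suppose that its closed orbits depend on at most two parameters. We prove that every ample line bundle $L$ on $X$ has Seshadri constant
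$$\eps(L;x)\geq 1$$
at a very general point, as conjectured by Ein and Lazarsfeld. If the closed orbits depend on at most one parameter, the same bound holds for $L^n$ very general points simultaneously.
\end{abstract}

\section{Introduction}

In \cite{el} Ein and Lazarsfeld proved that an ample line bundle $L$ on a smooth complex projective surface satisfies $L\cdot C\geq \mult_x C$ for every curve $C$ through a very general point $x$. In Demailly's notation \cite{dem}, this reads $\eps(L;x)\geq 1$. The same inequality is conjectured to hold in every dimension (see \cite{ekl} and \cite[5.2.4]{laz}).

For an arbitrary variety of dimension $n$, Ein, K\"uchle and Lazarsfeld \cite{ekl} obtained $\eps(L;x)\geq 1/n$. Nakamaye \cite{nak2} improved this slightly, and for threefolds the bound $1/2$ is known \cite{nak2}, \cite{cz}. The conjecture is elementary when $L$ is globally generated, which covers toric and spherical varieties. It was proved for abelian varieties by Nakamaye \cite{nak1}, and in several cases with $-K_X$ nef by Broustet \cite{bro}. Group actions have been used to compute Seshadri constants at fixed points \cite{dr}, \cite{hmp}, and to bound them at general points through toric degenerations \cite{ito1}.

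Here we prove the conjecture, in all dimensions and with arbitrary singularities, under a hypothesis on the automorphisms of $X$ alone. Let a connected linear algebraic group act on $X$, and let $X^B$ be the fixed locus of a Borel subgroup $B$. The points of $X^B$ correspond bijectively to the closed orbits. For $L$ ample and $x$ very general we show that
\begin{align*}
\eps(L;x)&\geq 1 &&\text{if } \dim X^B\leq 2,\\
\eps(L;x)&\geq \frac{1}{\dim X^B} &&\text{if } \dim X^B\geq 3.
\end{align*}
Both bounds also hold for the restriction of $L$ to any positive-dimensional subvariety of $X$, invariant or not. The first one settles the conjecture for manifolds carrying a vector field whose zero locus is nonempty and of dimension at most two, for varieties of complexity at most two under a reductive group, and for threefolds with a nontrivial action of $\Ga$ or $\Gm$. The conjecture for arbitrary varieties remains open.

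If $\dim X^B\leq 1$ we prove more: for $r=L^n$ very general points $x_1,\dots,x_r$, every curve satisfies
$$L\cdot C\geq \sum_{i=1}^r\mult_{x_i}C .$$
No larger $r$ is possible, so the $r$-point Seshadri constant takes its maximal value. On an arbitrary variety, maximality is known for $r\geq 2^nm^nL^n$, where $mL$ is globally generated \cite{oai}, \cite[1.1]{ito2}.

The proof lets the group push a subvariety into $X^B$. In the limit, $L$ loses an effective divisor made of rational curves, as in Mori's bend and break \cite{mor}, and this divisor has integral coefficients. One can then argue by induction on the dimension, restricting either to a fiber of the limit map or to a component of the divisor. Restriction to a member of $|L|$ is a familiar way to bound Seshadri constants (see for instance \cite{bro}); the role of the action is to make one of the two reductions available at every stage.

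\section{Definitions}

We work over $\mathbb{C}$. Varieties and curves are irreducible and reduced, and line bundles are written additively. We use $\sim$ for linear and $\equiv$ for numerical equivalence. A property holds at a \emph{very general} point if it holds outside a countable union of proper closed subsets.

Let $L$ be a nef line bundle on a projective variety $V$ of dimension $n\geq 1$. Its \emph{Seshadri constant} at distinct smooth points $x_1,\dots,x_r$ is
$$\eps(L;x_1,\dots,x_r)=\inf_C\frac{L\cdot C}{\sum_i \mult_{x_i}C},$$
where $C$ runs over the curves containing at least one of the points. We write $\eps_r(L)$ for the supremum of these numbers over all $r$-tuples. One always has $\eps_r(L)\leq (L^n/r)^{1/n}$.

A finite subscheme $\Sigma$ of the smooth locus of $V$ is \emph{curvilinear} if each of its connected components lies on a smooth locally closed curve. For a curve $C\subset V$ with normalization $\nu:\tilde C\to C$, put
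$$e(\Sigma,C)=\deg \nu^{-1}(\Sigma).$$
If $\Sigma$ is reduced, this is the sum of the multiplicities of $C$ at the points of $\Sigma$. The next lemma is a form of the standard specialization of general points to infinitely near ones, used for plane curves for instance in \cite{roe}.

\begin{Lem}
\label{special}
Let $L$ be nef on $V$.
\begin{enumerate}
\item $\eps(L;x_1,\dots,x_r)=\eps_r(L)$ for very general $x_1,\dots,x_r$.
\item If $\Sigma$ is curvilinear of length $r$, and $L\cdot C\geq c\,e(\Sigma,C)$ for every curve $C$, then $\eps_r(L)\geq c$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $E$ be the exceptional divisor of the blowing-up of a curvilinear scheme $\Sigma$. Then $-E$ is relatively ample, and $E$ has degree $e(\Sigma,C)$ on the strict transform of $C$. So, for $c\geq 0$, the inequalities in the second statement say that $L-cE$ is nef.

Let $\Sigma$ move in a flat family of curvilinear schemes over a variety $T$. The ideal of the family is locally generated by $n$ elements which form a regular sequence on each fiber, so blowing it up commutes with restriction to the fibers. If $c$ is rational and $L-cE$ is nef on one fiber, it is nef on the very general fiber \cite[1.4.14]{laz}. Taking an increasing sequence of rational numbers gives the same for real $c$.

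The first statement follows by taking for $T$ the space of $r$-tuples of distinct smooth points, and letting $c$ run through a sequence increasing to $\eps_r(L)$. For the second, write each component of $\Sigma$ as a divisor $a\,x$ on a smooth curve, and let its $a$ points move independently on that curve. The general member of the resulting family consists of $r$ distinct smooth points of $V$.
\end{proof}

\begin{Lem}
\label{pullback}
Let $g:Y\to V$ be a surjective morphism of projective varieties of positive dimension, and let $L$ be nef on $V$.
\begin{enumerate}
\item If $g(x)$ is a smooth point of $V$ and $C\ni x$ is a curve not contracted by $g$, then $g^*L\cdot C\geq \eps(L;g(x))\mult_xC$.
\item If $g$ is generically finite of degree $d$, then $\eps_{dr}(g^*L)\geq\eps_r(L)$, with equality if $d=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $k$ be the degree of $C\to g(C)$. The ideal of the point $g(x)$ defines on $\tilde C$ a divisor of degree $k\mult_{g(x)}g(C)$, which contains the divisor defined by the ideal of $x$. Hence $k\mult_{g(x)}g(C)\geq\mult_xC$, and the first statement follows from $g^*L\cdot C=k\,L\cdot g(C)$.

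For the second, take $r$ very general points of $V$. Over a neighborhood of them $g$ is finite and \'etale, so the blowing-up of their $dr$ preimages maps to the blowing-up of the $r$ points, and we can pull back the nef class $L-\eps_r(L)E$. If $d=1$, curves through these points correspond to each other with the same degrees and multiplicities.
\end{proof}

We shall use the following known bounds.

\begin{Pro}
\label{known}
Let $L$ be a nef and big line bundle on a projective variety of dimension $n\geq 1$. Then $\eps_1(L)\geq 1/n$, and $\eps_1(L)\geq 1$ if $n\leq 2$.
\end{Pro}

\begin{proof}
The first bound is the main theorem of \cite{ekl}. The second is clear for curves. For surfaces it is stated in \cite{el} with $L$ ample, and we recall why the argument applies here. By lemma \ref{pullback} we may assume that the surface is smooth. A curve $C$ with multiplicity $m\geq 1$ at a very general point moves in a nontrivial family together with its $m$-fold point, so $C^2\geq m(m-1)$ by \cite[1.2]{el}. Since $L$ is big, $L\cdot C\geq 1$. If $m\geq 2$, the Hodge index theorem gives $(L\cdot C)^2\geq m(m-1)>(m-1)^2$, so $L\cdot C\geq m$.
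\end{proof}

\section{Limits of morphisms}

In this section $X$ is a projective variety and $L$ is a nef line bundle on it. Let $\ell$ be the least positive value of $L\cdot C$ on rational curves $C\subset X$, with $\ell=\infty$ if there is no such value. Thus $\ell\geq 1$.

Call an effective divisor on a smooth variety \emph{thick} if all its nonzero coefficients are at least $\ell$. The zero divisor is thick, and a sum of thick divisors is thick. So is the pullback of a thick divisor by a birational morphism of smooth varieties, because each prime divisor pulls back to an effective integral divisor.

Let $H$ be $\Ga$ or $\Gm$, regarded as an open subset of $\P^1\setminus\{\infty\}$, and let $H$ act on a closed subset $X'\subset X$. Given a smooth projective variety $Y$ of positive dimension and a morphism $f:Y\to X'$, consider the rational map
$$F:Y\times\P^1\dashrightarrow X',\qquad F(y,t)=t\cdot f(y).$$
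It is a morphism on $Y\times H$, and its indeterminacy locus has codimension at least two. Its restriction to $Y\times\{\infty\}$ is therefore a rational map $\rho:Y\dashrightarrow X'$, which we call the \emph{limit} of $f$. For general $y$,
$$\rho(y)=\lim_{t\to\infty}t\cdot f(y).$$
This point is fixed by $H$, since the translations of $H$ fix $\infty\in\P^1$. The formula also shows that taking the limit commutes with replacing $Y$ by a smooth birational model over it. We can thus always arrange for $\rho$ to be a morphism.

\begin{Lem}
\label{bubble}
If the limit $\rho$ of $f$ is a morphism, there is a thick divisor $D$ on $Y$ such that
$$f^*L\sim\rho^*L+D.$$
\end{Lem}

\begin{proof}
Let $\pi:W\to Y\times\P^1$ be a resolution of the indeterminacy of $F$, with $W$ smooth and projective, which is an isomorphism over the domain of $F$. Put $\tilde F=F\circ\pi$. There are a line bundle $M$ on $Y\times\P^1$ and a $\pi$-exceptional integral divisor $E$ with
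\begin{equation}
\label{decomposition}
\tilde F^*L\sim\pi^*M-E.
\end{equation}
As $L$ is nef, $-E$ is $\pi$-nef, and $E$ is effective by the negativity lemma \cite[3.39]{km}.

The restriction of $M$ to $Y\times\{t\}$ does not depend on $t\in\P^1$. Taking for $t$ the identity of $H$, we see that it is $f^*L$. Let $Y_\infty\subset W$ be the strict transform of $Y\times\{\infty\}$, and $q:Y_\infty\to Y$ the induced birational morphism. Then $\tilde F|_{Y_\infty}=\rho\circ q$, and $Y_\infty$ is not a component of $E$. Restricting (\ref{decomposition}) to $Y_\infty$ and pushing forward by $q$ gives
$$f^*L\sim\rho^*L+D,\qquad D=q_*(E|_{Y_\infty})\geq 0.$$

It remains to see that $D$ is thick. Let $\Gamma$ be a component of $D$, with coefficient $a>0$. Take a general complete intersection curve $T$ of very ample divisors on $Y$ (or $T=Y$, if $Y$ is a curve). It lies in the open set over which $q$ is an isomorphism, and meets $\Supp D$ transversally at smooth points. Choose $y\in T\cap\Gamma$.

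The preimage $S$ of $T$ in $W$ is smooth by Bertini's theorem, and connected because $W\to Y$ has connected fibers. Hence $S\to T\times\P^1$ is a birational morphism of smooth surfaces, and its exceptional curves are rational. The indeterminacy locus of $F$ meets $T\times\P^1$ in a finite set, so $E|_S$ is supported on these curves.

Let $T_\infty\subset S$ be the strict transform of $T\times\{\infty\}$, and let $\Phi$ be the fiber of $S\to\P^1$ over $\infty$. Denote by $E_y$ and $R$ the parts of $E|_S$ and of $\Phi$ which are contracted to the point $(y,\infty)$. We have $E_y\cdot T_\infty=a$ and
$$0=E_y\cdot\Phi=E_y\cdot T_\infty+E_y\cdot R.$$
Since $\pi^*M\cdot R=0$, it follows from (\ref{decomposition}) that
$$a=-E_y\cdot R=-E\cdot R=\tilde F^*L\cdot R.$$
Now $R$ is an effective integral combination of rational curves, and $\tilde F^*L$ has degree either $0$ or at least $\ell$ on each of them. As $a>0$, we get $a\geq\ell$.
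\end{proof}

Note that the lemma requires neither a linearization of $L$ nor invariance of $f(Y)$. This allows us to iterate it.

\begin{Pro}
\label{retraction}
Let a connected solvable linear algebraic group $B$ act on $X$, and let $V\subset X$ be any subvariety of positive dimension. Then there are a resolution of singularities $f:Y\to V$, a morphism $\rho:Y\to X^B$ and a thick divisor $D$ on $Y$ such that
$$f^*L\sim\rho^*L+D.$$
\end{Pro}

\begin{proof}
Choose closed connected subgroups $1=B_0\subset B_1\subset\dots\subset B_k=B$, each normal in the next, such that every $B_i/B_{i-1}$ is isomorphic to $\Ga$ or $\Gm$. We prove the statement for $B_i$ by induction on $i$. For $i=0$ take any resolution, with $\rho=f$ and $D=0$.

Suppose that we have $f:Y\to V$, $\rho_{i-1}:Y\to X^{B_{i-1}}$ and $D_{i-1}$ as required. The group $H=B_i/B_{i-1}$ acts on $X'=X^{B_{i-1}}$ with fixed locus $X^{B_i}$. Let $\rho_i$ be the limit of $\rho_{i-1}$ under this action. After replacing $Y$ by a smooth birational model, and $D_{i-1}$ by its pullback, we may assume that $\rho_i$ is a morphism. It takes values in $X^{B_i}$, and lemma \ref{bubble} gives $\rho_{i-1}^*L\sim\rho_i^*L+D'$ with $D'$ thick. Put $D_i=D_{i-1}+D'$.
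\end{proof}

\section{The bound}

From now on a connected linear algebraic group $G$ acts on the projective variety $X$, and $B$ is a Borel subgroup of $G$. For an ample line bundle $L$ on $X$ we define
$$\eps_B(L)=\inf\{\eps_1(L|_Z)\ :\ Z\subset X^B \text{ a subvariety},\ \dim Z>0\},$$
so that $\eps_B(L)=\infty$ if $X^B$ is finite. As before, $\ell$ is the least degree of a rational curve on $X$.

\begin{Teo}
\label{main}
If $L$ is ample, then every subvariety $V\subset X$ of positive dimension satisfies
$$\eps_1(L|_V)\geq\min\{\ell,\ \eps_B(L)\}.$$
\end{Teo}

\begin{proof}
Call $c$ the right hand side. We use induction on $n=\dim V$. Take $f:Y\to V$, $\rho$ and $D$ as in proposition \ref{retraction}, and put $Z=\rho(Y)\subset X^B$. By lemma \ref{pullback} it is enough to find one point $x\in Y$ such that
\begin{equation}
\label{goal}
f^*L\cdot C\geq c\,\mult_xC\qquad\text{for every curve } C\ni x.
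\end{equation}

Suppose first that $\dim Z>0$. Let $U\subset Y$ be a dense open set, disjoint from $\Supp D$, on which $f$ is an open immersion and $\rho:Y\to Z$ is smooth. By lemma \ref{special} there is a smooth point $z$ of $Z$, lying in $\rho(U)$, with $\eps(L|_Z;z)\geq c$. Let $P$ be the closure of a connected component of $\rho^{-1}(z)\cap U$. It maps birationally onto a subvariety of $X$ of dimension less than $n$. If $\dim P>0$, the induction hypothesis provides a point $x\in P\cap U$ with $\eps(f^*L|_P;x)\geq c$. If $P$ is a point, let $x$ be this point.

A curve $C\ni x$ contracted by $\rho$ lies in $P$, so it satisfies (\ref{goal}). If $C$ is not contracted, we use that $D\cdot C\geq 0$, because $x\notin\Supp D$. By lemma \ref{pullback},
$$f^*L\cdot C\geq\rho^*L\cdot C\geq c\,\mult_xC .$$

Suppose now that $Z$ is a point. Then $f^*L\sim D=\sum a_iD_i$, with all $a_i\geq\ell$. If $n=1$ this gives $L\cdot V\geq\ell$, and we are done. If $n\geq 2$, then
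$$\sum a_i\,(f^*L)^{n-1}\cdot D_i=L^n\cdot V>0,$$
so some component, say $D_1$, has an image $V_1=f(D_1)$ of dimension $n-1$. By the induction hypothesis and lemma \ref{special}, we can choose $x\in D_1$, lying on no other component of $D$, such that $D_1\to V_1$ is \'etale at $x$, the point $f(x)$ is smooth on $V_1$, and $\eps(L|_{V_1};f(x))\geq c$.

Let $C\ni x$ be a curve. If $C\subset D_1$, then $C$ is not contracted by $f$, and (\ref{goal}) follows from lemma \ref{pullback}. Otherwise $C$ lies on no component of $D$, and since $Y$ is smooth,
$$f^*L\cdot C\geq a_1\,D_1\cdot C\geq\ell\,\mult_xC .$$
This proves (\ref{goal}) in all cases.
\end{proof}

Since $\ell\geq 1$, theorem \ref{main} and proposition \ref{known} give the bounds announced in the introduction.

\begin{Cor}
\label{conjecture}
Let $L$ be ample on $X$, let $V\subset X$ be a subvariety of positive dimension (for instance $V=X$), and let $x\in V$ be very general. If $\dim X^B\leq 2$, then
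$$\eps(L|_V;x)\geq 1.$$
If $\dim X^B\geq 3$, then $\eps(L|_V;x)\geq 1/\dim X^B$.
\end{Cor}

The number two enters only through proposition \ref{known}. If the conjecture is proved for all projective varieties of dimension at most $d$, it will follow from theorem \ref{main} whenever $\dim X^B\leq d$. It also follows, whatever the dimension of $X^B$, if the restriction of $L$ to each irreducible component of $X^B$ is globally generated.

\section{Several points}

If $L$ is globally generated and big, then $n$ general members of $|L|$ meet in $L^n$ distinct points, and these have Seshadri constant $1$. When $\dim X^B\leq 1$ the same value is attained without any assumption on sections. A curvilinear scheme takes the place of the complete intersection.

\begin{Teo}
\label{several}
Assume that $\dim X^B\leq 1$, and let $L$ be a nef line bundle on $X$. Let $V\subset X$ be a subvariety of dimension $n\geq 1$ with $r=L^n\cdot V>0$. Then
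$$\eps_r(L|_V)=1 .$$
\end{Teo}

\begin{proof}
Only the inequality $\eps_r(L|_V)\geq 1$ needs proof. It is clear for $n=1$, and we proceed by induction on $n$.

Take $f:Y\to V$ and $\rho$ as in proposition \ref{retraction}. The image of $\rho$ is a point or a curve. In the first case $\rho^*L$ is trivial. In the second, $\rho$ factors through the normalization of the curve, and $\rho^*L$ is numerically equivalent to a nonnegative integer multiple of a fiber. In both cases
$$f^*L\equiv\Delta=\sum a_i\Delta_i,$$
where the $\Delta_i$ are distinct prime divisors and the $a_i$ are positive integers. Put $r_i=(f^*L)^{n-1}\cdot\Delta_i\geq 0$, so that
$$\sum a_ir_i=r.$$

If $r_i>0$, then $\Delta_i\to f(\Delta_i)$ is generically finite, and $r_i$ is its degree times $L^{n-1}\cdot f(\Delta_i)$. The induction hypothesis and lemma \ref{pullback} give $\eps_{r_i}(f^*L|_{\Delta_i})\geq 1$. By lemma \ref{special} there is a set $\Lambda_i$ of $r_i$ points of $\Delta_i$, all smooth on $\Supp\Delta$, such that
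\begin{equation}
\label{inside}
f^*L\cdot C\geq\sum_{x\in\Lambda_i}\mult_xC\qquad\text{for every curve } C\subset\Delta_i.
\end{equation}
If $r_i=0$ we put $\Lambda_i=\emptyset$, and (\ref{inside}) holds because $L$ is nef.

At each $x\in\Lambda_i$ choose local parameters $y,z_1,\dots,z_{n-1}$ of $Y$, where $y$ is an equation of $\Delta_i$. The ideals
$$(y^{a_i},z_1,\dots,z_{n-1})$$
define a curvilinear scheme $\Sigma\subset Y$ of length $\sum a_ir_i=r$, which is a subscheme of $\Delta$.

Let $C\subset Y$ be a curve. If $C\not\subset\Supp\Delta$, the inclusion $\Sigma\subset\Delta$ gives
$$e(\Sigma,C)\leq\Delta\cdot C=f^*L\cdot C.$$
If $C\subset\Delta_i$, the same inequality follows from (\ref{inside}), because the scheme $\Sigma\cap\Delta_i$ is the reduced set $\Lambda_i$. Lemma \ref{special} now gives $\eps_r(f^*L)\geq 1$, and so $\eps_r(L|_V)\geq 1$.
\end{proof}

Applying the theorem to the multiples of $L$ we obtain:

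\begin{Cor}
If $\dim X^B\leq 1$ and $L$ is nef and big on $X$, with $n=\dim X\geq 1$, then $\eps_r(L)=(L^n/r)^{1/n}$ for all $r$ of the form $k^nL^n$, with $k$ a positive integer.
\end{Cor}

\section{Consequences}

We first list some situations in which corollary \ref{conjecture} applies. Recall that the \emph{complexity} of a variety under a connected reductive group is the codimension of a general orbit of a Borel subgroup.

\begin{Cor}
\label{cases}
Let $L$ be an ample line bundle on a projective variety $X$ of dimension $n\geq 1$. Then $\eps(L;x)\geq 1$ at a very general point in each of the following cases.
\begin{enumerate}
\item A connected linear algebraic group acts on $X$ with finitely many closed orbits.
\item A torus acts on $X$ with fixed locus of dimension at most two.
\item $X$ is smooth and has a vector field whose zero locus is nonempty and of dimension at most two.
\item $X$ is normal and has complexity at most two under a connected reductive group.
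\item $n=3$, and $\Ga$ or $\Gm$ acts nontrivially on $X$.
\end{enumerate}
\end{Cor}

\begin{proof}
We check that $\dim X^B\leq 2$. This is immediate in the second and fifth cases. In the first, the orbit of a $B$-fixed point is closed, and a closed orbit is a flag variety with exactly one $B$-fixed point. So $X^B$ is finite.

In the third case, let $B\subset\Aut^0(X)$ be the Zariski closure of the flow of the vector field. It is connected and commutative, and $X^B$ is the zero locus. As $B$ fixes a point, it acts faithfully on the jets of some finite order at that point, so it is linear.

In the fourth case we use Vinberg's theorem \cite{vin}: in a $B$-stable subvariety of $X$, the codimension of a general $B$-orbit is at most the complexity of $X$. Apply it to the components of $X^B$.
\end{proof}

In the first case theorem \ref{main} gives the stronger bound $\eps_1(L)\geq\ell$. It is an equality if $X$ is covered by rational curves of degree $\ell$.

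The next corollary concerns two further conjectures. One is the jet version of Fujita's conjecture at general points. The other is Biran's conjecture that an integral symplectic class has Gromov width at least one; see \cite{kav}, where very ample classes are treated.

\begin{Cor}
Let $X$ be smooth of dimension $n\geq 1$, with $\dim X^B\leq 2$, and let $L$ be ample. Then $K_X+(n+s+1)L$ separates $s$-jets at a general point for every $s\geq 0$, and a K\"ahler form in the class $c_1(L)$ has Gromov width at least $1$.
\end{Cor}

\begin{proof}
If $A$ is ample and $\eps(A;x)>n+s$, then $K_X+A$ separates $s$-jets at $x$ \cite{dem}, \cite[5.1.19]{laz}, and this is an open condition on $x$. The Gromov width is at least $\eps(L;x)$ by a theorem of McDuff and Polterovich \cite{mp}, \cite[5.1.22]{laz}. Both claims thus follow from corollary \ref{conjecture}.
\end{proof}

Finally, an example shows that these results cannot be obtained from the sections of $L$, or of any bounded multiple of $L$, even when $X^B$ is finite. Let $n\geq 2$, let $2\leq a<b$ be coprime, and consider the hypersurface
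$$X=\{w^a=z^b+x_1x_2^{ab-1}\}\subset\P(1,\dots,1,a,b),$$
where $x_1,\dots,x_n$ have weight $1$, $z$ has weight $a$ and $w$ has weight $b$. It avoids the two singular points of the ambient space, so $L=\O_X(1)$ is an ample line bundle, with $L^n=1$. Its singular locus $\{w=z=x_2=0\}$ has codimension two, so $X$ is normal.

Let $\Gm$ act trivially on $z$ and $w$, and with distinct nonzero weights on the $x_i$, those of $x_1$ and $x_2$ being $ab-1$ and $-1$. The fixed points on $X$ are the $n$ coordinate points of the $x_i$ and the single point where all $x_i$ vanish. For $0<k<a$ the sections of $kL$ are polynomials in $x_1,\dots,x_n$, so they map $X$ onto a variety of dimension $n-1$. Nevertheless $\eps_1(L)=1$, by theorem \ref{several}.

\begin{thebibliography}{99}

\bibitem{bro} A. Broustet, \emph{Non-annulation effective et positivit\'e locale des fibr\'es en droites amples adjoints}, Math. Ann. 343 (2009).

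\bibitem{cz} P. Cascini, D.-Q. Zhang, \emph{Effective finite generation for adjoint rings}, Ann. Inst. Fourier 64 (2014).

\bibitem{dem} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in Complex Algebraic Varieties, Lecture Notes in Math. 1507, Springer, 1992.

\bibitem{dr} S. Di Rocco, \emph{Generation of $k$-jets on toric varieties}, Math. Z. 231 (1999).

\bibitem{ekl} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{el} L. Ein, R. Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque 218 (1993).

\bibitem{hmp} M. Hering, M. Musta\c{t}\u{a}, S. Payne, \emph{Positivity properties of toric vector bundles}, Ann. Inst. Fourier 60 (2010).

\bibitem{ito1} A. Ito, \emph{Seshadri constants via toric degenerations}, J. Reine Angew. Math. 695 (2014).

\bibitem{ito2} A. Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

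\bibitem{kav} K. Kaveh, \emph{Toric degenerations and symplectic geometry of smooth projective varieties}, J. London Math. Soc. 99 (2019).

\bibitem{km} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{mp} D. McDuff, L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).

\bibitem{mor} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).

\bibitem{nak1} M. Nakamaye, \emph{Seshadri constants on abelian varieties}, Amer. J. Math. 118 (1996).

\bibitem{nak2} M. Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{oai} OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprint, 2026, github.com/openai/math.

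\bibitem{roe} J. Ro\'e, \emph{On the existence of plane curves with imposed multiple points}, J. Pure Appl. Algebra 156 (2001).

\bibitem{vin} \`E. B. Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. 20 (1986).

\end{thebibliography}

\end{document}
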